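\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pplus}{\mathcal P_+}
\newcommand{\Pbar}{\overline{\mathcal P}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Eloop}{E^\circ}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\title[A short proof of the two-step criterion]{A Short Proof of the Two-Step Criterion\\in Discrete Wasserstein--Fisher Geometry}
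\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the entropy Hessian on the probability simplex of a finite weighted graph, for the metric that combines logarithmic-mean transport with a Fisher reaction of strength $\lambda>0$. Zhang and Zhang showed that this Hessian is bounded below near a boundary probability exactly when every vertex lies within two steps of its support, and globally exactly when the diameter is at most two. We give a short self-contained proof. It rests on one inequality, valid on the whole open simplex: the Hessian is at least $\frac\lambda2\log m(\rho)-C$ times the metric, where $m(\rho)$ is the largest number such that every ball of radius two contains a vertex of at least that mass. The coefficient $\lambda/2$ is optimal on every graph of diameter at least three. The proof works one edge at a time. It needs no asymptotic estimates for the derivatives of the logarithmic mean and no compactness argument.
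\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

The heat flow on a finite graph is the gradient flow of the entropy for a transport metric built from the logarithmic mean. Lower bounds for the entropy Hessian in this metric serve as a discrete notion of curvature \cite{Maas2011,ErbarMaas2012,Mielke2013}, and every finite connected graph admits such a bound \cite[Theorem~4.1]{Mielke2013}. Zhang and Zhang \cite{ZhangZhang2026} discovered that, once a Fisher reaction is added, a bound survives only on graphs of diameter at most two. They also determined the boundary points of the simplex at which it fails.

This paper gives a short proof of their classification. We deduce both its local and its global part from a single estimate, which also gives the exact rate at which the curvature degenerates.

\subsection{The model}
We use the notation of \cite{ZhangZhang2026}. Let $G=(V,E,w)$ be a connected undirected graph on $N\ge2$ vertices, $N<\infty$. The weights $w_{ij}=w_{ji}$ are positive on edges and zero on all other pairs, including $i=j$. The distance $\dist$ counts edges, and $(Lf)_i=\sum_jw_{ij}(f_i-f_j)$ is the Laplacian. Let $\Pbar$ be the set of probability vectors on $V$, and $\Pplus$ the subset of strictly positive ones. With the logarithmic mean
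\begin{equation}\label{eq:logmean}
 \theta(a,b)=\int_0^1a^tb^{1-t}\dd t,\qquad a,b>0,
\end{equation}
and the abbreviation $\theta_{ij}=\theta(\rho_i,\rho_j)$, the Onsager operator at $\rho\in\Pplus$ is
\begin{equation}\label{eq:operator}
 K_\lambda(\rho)=\sum_{\{i,j\}\in E}w_{ij}\theta_{ij}(e_i-e_j)(e_i-e_j)^T
 +\lambda\,(\diag\rho-\rho\rho^T).
\end{equation}
It annihilates $\one$ and is positive definite on the tangent space $\one^\perp$. Its inverse on $\one^\perp$ is a Riemannian metric $g$ on $\Pplus$; thus $g(\tau,K_\lambda\phi)=\tau^T\phi$ for $\tau\in\one^\perp$ and $\phi\in\R^N$. For the entropy $H(\rho)=\sum_i\rho_i\log(N\rho_i)$, put
\[
 \A_\lambda(\rho,\phi)=\phi^TK_\lambda\phi,\qquad
 \B_\lambda(\rho,\phi)=\Hess_gH(\rho)[K_\lambda\phi,K_\lambda\phi],\qquad
 \kappa_\lambda(G)=\inf_{\rho\in\Pplus,\ \phi\notin\R\one}\frac{\B_\lambda(\rho,\phi)}{\A_\lambda(\rho,\phi)}.
\]
Neither form changes when a constant is added to the potential $\phi$. We call $\phi$ \emph{centered} if $\rho^T\phi=0$.

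\subsection{The classification and a sharp rate}
The result to be proved is \cite[Theorem~1.1]{ZhangZhang2026}.

\begin{theorem}[Two-step criterion of Zhang and Zhang]\label{thm:classification}
Let $\lambda>0$.
\begin{enumerate}
\item For $\rho^*\in\Pbar$, the following are equivalent:
\begin{enumerate}
\item every vertex is at distance at most two from $\supp\rho^*$;
\item for some relative neighborhood $U$ of $\rho^*$ in $\Pbar$ and some $M<\infty$, one has $\B_\lambda(\rho,\phi)\ge-M\A_\lambda(\rho,\phi)$ for all $\rho\in U\cap\Pplus$ and all $\phi\in\R^N$.
\end{enumerate}
\item The curvature $\kappa_\lambda(G)$ is finite if $\diam(G)\le2$, and equals $-\infty$ if $\diam(G)\ge3$.
\end{enumerate}
\end{theorem}

We obtain it from a quantitative statement. For $\rho\in\Pbar$, define
\begin{equation}\label{eq:m}
 m(\rho)=\min_{v\in V}\ \max_{s:\ \dist(s,v)\le2}\rho_s.
\end{equation}

\begin{theorem}[Sharp logarithmic bound]\label{thm:rate}
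Let $\lambda>0$.
\begin{enumerate}
\item There is a constant $C$, depending only on $G$ and $\lambda$, such that
\begin{equation}\label{eq:main}
 \B_\lambda(\rho,\phi)\ge\Bigl(\frac\lambda2\log m(\rho)-C\Bigr)\A_\lambda(\rho,\phi)
 \qquad(\rho\in\Pplus,\ \phi\in\R^N).
\end{equation}
\item Let $\rho^*\in\Pbar$ and $\dist(v,\supp\rho^*)\ge3$. For $0<\eps<1/N$, put $\rho^\eps=(1-N\eps)\rho^*+\eps\one$. Then $m(\rho^\eps)=\eps$, and
\begin{equation}\label{eq:test}
 \frac{\B_\lambda(\rho^\eps,e_v)}{\A_\lambda(\rho^\eps,e_v)}=\frac\lambda2\log\eps+O(1)\qquad(\eps\downarrow0).
\end{equation}
\end{enumerate}
\end{theorem}

So on a graph of diameter at least three, the best curvature bound on the set $\{m\ge\eps\}$ is $\frac\lambda2\log\eps+O(1)$.

\subsection{Relation to earlier work}
The only earlier proof of Theorem~\ref{thm:classification} known to us is that of \cite{ZhangZhang2026}. It expands the Hessian in powers of $\lambda$, keeps a positive inflow term, and dominates the negative terms by an entropy-weighted quadratic form. That form is then absorbed, layer by layer, on a shrinking neighborhood of $\rho^*$, using two case-by-case estimates for the derivatives of $\theta$. A finite cover of $\Pbar$ gives the global bound. We quote none of these steps.

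Several ideas are borrowed. The general Hessian identity \eqref{eq:general} is the one behind the differential approach to geodesic convexity \cite{OttoWestdickenberg2005,Mielke2013,LieroMielke2013}, and it is also used in \cite{ZhangZhang2026}. The tangent inequality \eqref{eq:tangent} is \cite[Lemma~2.2]{ErbarMaas2012}. Kamtue, Liu, M\"unch, and Peyerimhoff \cite[Section~4]{KamtueEtAl} used it to control the pure-transport Hessian, as did Zhang and Zhang in their Lemma~3.1; our estimate \eqref{eq:laplace} is a pointwise form of that idea. Estimating a potential along a two-step path to a vertex of large mass comes from \cite[Lemma~4.1]{ZhangZhang2026}. The asymptotics \eqref{eq:test} were obtained in \cite[Section~4.3]{ZhangZhang2026} for an essentially identical family. What is new here is the inequality \eqref{eq:main} and its proof.

\subsection{Proof strategy and scope}
On centered potentials, the reaction acts like a loop at each vertex, so the Hessian is a sum of terms of one shape (Section~\ref{sec:geometry}). We apply the tangent inequality once, at the \emph{shifted density}
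\[
 \nu_k=T\rho_k+\sum_lw_{kl}\rho_l,
\]
where $T$ is a large constant. This lowers the curvature bound by about $T/2$ and gains half of an energy with edge weights $\theta(\nu_i,\nu_j)\ge\sqrt{\nu_i\nu_j}$. Every remaining term is $O(T^{-1/4})$ times that energy (Section~\ref{sec:estimates}). Section~\ref{sec:boundary} evaluates the test family and deduces the classification.

All the facts we use about $\theta$ and the Hessian are proved below. The results of \cite{ZhangZhang2026} on dependence on $\lambda$ and on dissipation along the flow are not considered.

\section{Geometry and an edgewise entropy Hessian}\label{sec:geometry}

\subsection{The logarithmic mean and the entropy gradient}
By \eqref{eq:logmean}, $\theta$ is symmetric, increasing in each variable, and homogeneous of degree one. Direct integration and Jensen's inequality give
\begin{equation}\label{eq:mean}
 \theta(a,b)(\log a-\log b)=a-b,\qquad \sqrt{ab}\le\theta(a,b)\le\max\{a,b\}.
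\end{equation}
Let $\theta_1,\theta_2>0$ be its partial derivatives. For $x,y>0$, the weighted arithmetic--geometric mean inequality yields
\begin{equation}\label{eq:tangent}
 \theta_1(a,b)\,x+\theta_2(a,b)\,y
 =\int_0^1a^tb^{1-t}\Bigl(t\frac xa+(1-t)\frac yb\Bigr)\dd t\ge\theta(x,y),
\end{equation}
with equality at $(x,y)=(a,b)$.

Put $\ell_i=\log(N\rho_i)-H(\rho)$. Since $0\le H\le\log N$, we have $\log\rho_i\le\ell_i\le\log\rho_i+\log N$. The Riemannian gradient of $H$ is $X=K_\lambda\ell$, and by \eqref{eq:mean} and $\rho^T\ell=0$ its coordinates are
\begin{equation}\label{eq:gradient}
 X_i=(L\rho)_i+\lambda\rho_i\ell_i.
\end{equation}

\subsection{The reaction as a family of loops}
Let $\Eloop$ consist of the edges of $G$, each with one chosen orientation $(i,j)$, and a loop $(i,i)$ at every vertex. Define weights and differences by
\[
 c_{ij}=w_{ij},\quad\nabla_{ij}f=f_i-f_j\quad\text{on edges},\qquad
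 c_{ii}=\lambda,\quad\nabla_{ii}f=f_i\quad\text{on loops}.
\]
Since $\theta_{ii}=\rho_i$, formula \eqref{eq:operator} gives, for centered $\phi$ and every $f\in\R^N$,
\begin{equation}\label{eq:bilinear}
 f^TK_\lambda\phi=\sum_{\Eloop}c_{ij}\theta_{ij}\,\nabla_{ij}f\,\nabla_{ij}\phi.
\end{equation}
In particular, $\A_\lambda=\sum_{\Eloop}c_{ij}\theta_{ij}(\nabla_{ij}\phi)^2$. In a term indexed by $(i,j)$, the derivatives $\theta_1,\theta_2$ are always evaluated at $(\rho_i,\rho_j)$.

\begin{proposition}[Edge formula]\label{prop:hessian}
For $\rho\in\Pplus$ and centered $\phi$,
\begin{equation}\label{eq:hessian}
 \B_\lambda=\sum_{\Eloop}c_{ij}\bigl[P_{ij}(\nabla_{ij}\phi)^2+Q_{ij}\nabla_{ij}\phi\bigr],
\end{equation}
where
\[
 P_{ij}=\lambda(\ell_i+1)\theta_{ij}-\tfrac12(\theta_1X_i+\theta_2X_j),\qquad
 Q_{ij}=\theta_{ij}\nabla_{ij}(L\phi)+\lambda(\rho_i-\rho_j)\phi_j.
\]
\end{proposition}

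\begin{proof}
Extend the vector $\sigma=K_\lambda(\rho)\phi$ to a constant vector field on $\Pplus$. Write $\nabla^g$ for the Levi-Civita connection and $D$ for ordinary differentiation. Since $[\sigma,X]=DX[\sigma]$,
\[
 \B_\lambda=g(\nabla^g_\sigma X,\sigma)=g(DX[\sigma],\sigma)+\tfrac12X\bigl(g(\sigma,\sigma)\bigr).
\]
The metric is the inverse of $K_\lambda$ on $\one^\perp$, so differentiating this inverse gives
\begin{equation}\label{eq:general}
 \B_\lambda=\phi^TDX[\sigma]-\tfrac12\phi^TDK_\lambda[X]\phi.
\end{equation}
The derivative of $\rho\rho^T$ contributes nothing to the last term, because $\rho^T\phi=0$. Hence
\[
 \phi^TDK_\lambda[X]\phi=\sum_{\Eloop}c_{ij}(\theta_1X_i+\theta_2X_j)(\nabla_{ij}\phi)^2.
\]
By \eqref{eq:gradient}, $DX[\sigma]_i=(L\sigma)_i+\lambda(\ell_i+1)\sigma_i-\lambda\rho_iDH[\sigma]$. Using $\rho^T\phi=0$ again, we get $\phi^TDX[\sigma]=f^TK_\lambda\phi$ with $f_i=(L\phi)_i+\lambda(\ell_i+1)\phi_i$. On edges and loops alike,
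\[
 \nabla_{ij}f=\nabla_{ij}(L\phi)+\lambda(\ell_i+1)\nabla_{ij}\phi+\lambda(\ell_i-\ell_j)\phi_j.
\]
Insert this in \eqref{eq:bilinear} and use $\theta_{ij}(\ell_i-\ell_j)=\rho_i-\rho_j$.
\end{proof}

\section{The shifted density and the lower bound}\label{sec:estimates}

In this section we prove Theorem~\ref{thm:rate}(1). Fix $\rho\in\Pplus$ and write $m=m(\rho)$. Orient the edges so that $\rho_i\ge\rho_j$ for all $(i,j)\in\Eloop$; then $\theta_{ij}\le\rho_i$. Let $T\ge1$ be a parameter, to be chosen at the end, and put
\[
 \nu_k=T\rho_k+\sum_lw_{kl}\rho_l,\qquad d_k=\sum_lw_{kl},\qquad d=\max_kd_k.
\]
It suffices to treat centered potentials $\phi\ne0$. Both sides of \eqref{eq:main} are quadratic in $\phi$, so we may normalize
\begin{equation}\label{eq:normalization}
 \sum_{\Eloop}c_{ij}\,\theta(\nu_i,\nu_j)(\nabla_{ij}\phi)^2=1.
\end{equation}
The symbols $\lesssim$ and $\gtrsim$ hide positive constants that depend only on $G$ and $\lambda$, never on $\rho$, $\phi$, or $T$. We write $x\sim y$ when the vertices $x,y$ are adjacent \emph{or equal}, and $\log^+=\max\{\log,0\}$.

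\subsection{One use of concavity}
\begin{lemma}[Gain from the shift]\label{lem:shift}
For every $(i,j)\in\Eloop$,
\[
 2P_{ij}\ge\theta(\nu_i,\nu_j)+(\lambda\log m-T-d)\,\theta_{ij}-\lambda\rho_i\log^+(m/\rho_i).
\]
\end{lemma}

\begin{proof}
For $k\in\{i,j\}$ we have $\ell_k\le\ell_i$, so \eqref{eq:gradient} gives
\[
 X_k=(T+d_k+\lambda\ell_k)\rho_k-\nu_k\le(T+d+\lambda\ell_i)\rho_k-\nu_k.
\]
By \eqref{eq:tangent} and its equality case,
\[
 \theta_1X_i+\theta_2X_j\le(T+d+\lambda\ell_i)\theta_{ij}-\theta(\nu_i,\nu_j).
\]
Thus $2P_{ij}\ge\theta(\nu_i,\nu_j)+(\lambda\ell_i-T-d)\theta_{ij}$. Finally, use $\ell_i\ge\log m-\log^+(m/\rho_i)$ and $\theta_{ij}\le\rho_i$.
\end{proof}

\subsection{Pointwise bounds on the potential}
\begin{lemma}[Consequences of the normalization]\label{lem:pointwise}
For every $(i,j)\in\Eloop$ and $k\in\{i,j\}$,
\begin{align}
 |\nabla_{ij}\phi|&\lesssim T^{-1/4}\rho_i^{-1/2},\label{eq:small}\\
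 |\phi_k|&\lesssim\rho_i^{-1/2},\label{eq:value}\\
 |(L\phi)_k|&\lesssim\theta_{ij}^{-1/2},\label{eq:laplace}\\
 |\phi_k|\log^+(m/\rho_i)&\lesssim\rho_i^{-1/2}.\label{eq:twostep}
\end{align}
\end{lemma}

\begin{proof}
Each term of \eqref{eq:normalization} is at most one. Together with \eqref{eq:mean} and the definition of $\nu$, this gives, whenever $x\sim y$,
\begin{equation}\label{eq:basic}
 |\phi_x|\lesssim\nu_x^{-1/2},\qquad
 |\phi_x-\phi_y|\lesssim\theta(\nu_x,\nu_y)^{-1/2}\le(\nu_x\nu_y)^{-1/4},\qquad
 \nu_x\gtrsim\rho_y.
\end{equation}
In particular $\nu_k\gtrsim\rho_i$, which proves \eqref{eq:value}. On an edge or a loop, $|\nabla_{ij}\phi|\lesssim(\nu_i\nu_j)^{-1/4}$. Since $\nu_i\ge T\rho_i$ and $\nu_j\gtrsim\rho_i$, we obtain \eqref{eq:small}.

For \eqref{eq:laplace}, let $k'$ be the other endpoint of $(i,j)$, with $k'=k$ for a loop. If $y\sim k$, then $\nu_k\gtrsim\rho_{k'}$ and $\nu_y\gtrsim\rho_k$. Monotonicity and homogeneity give $\theta(\nu_k,\nu_y)\gtrsim\theta_{ij}$, so $|\phi_k-\phi_y|\lesssim\theta_{ij}^{-1/2}$. Now sum over $y$.

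For \eqref{eq:twostep} we may assume $\rho_i<m$. By \eqref{eq:m}, there are vertices $k\sim t\sim s$ with $\rho_s\ge m$. Then $\nu_t\gtrsim m$, and \eqref{eq:basic} yields
\[
 |\phi_k|\le|\phi_t|+|\phi_k-\phi_t|\lesssim m^{-1/2}+(m\rho_i)^{-1/4}\le2(m\rho_i)^{-1/4}.
\]
Multiply by $\log(m/\rho_i)\le4(m/\rho_i)^{1/4}$.
\end{proof}

The last step is the only place where the radius two enters the lower bound.

\subsection{Choice of the shift}
\begin{proof}[Proof of Theorem~\ref{thm:rate}(1)]
Insert Lemma~\ref{lem:shift} in \eqref{eq:hessian} and use \eqref{eq:normalization}. This gives
\[
 \B_\lambda\ge\frac12+\frac12(\lambda\log m-T-d)\A_\lambda-\sum_{\Eloop}c_{ij}R_{ij}|\nabla_{ij}\phi|,
\]
where
\[
 R_{ij}=\theta_{ij}|\nabla_{ij}(L\phi)|+\lambda\rho_i|\phi_j|+\frac\lambda2\rho_i\log^+(m/\rho_i)\,|\nabla_{ij}\phi|.
\]
Since $|\nabla_{ij}f|\le|f_i|+|f_j|$ and $\theta_{ij}\le\rho_i$, the three terms of $R_{ij}$ are $\lesssim\rho_i^{1/2}$ by \eqref{eq:laplace}, \eqref{eq:value}, and \eqref{eq:twostep}, respectively. By \eqref{eq:small}, the sum over $\Eloop$ is therefore at most $C_1T^{-1/4}$, where $C_1$ depends only on $G$ and $\lambda$. For $T=\max\{1,(2C_1)^4\}$ it is at most $\frac12$, and \eqref{eq:main} follows with $C=(T+d)/2$.
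\end{proof}

\section{Boundary supports and the classification}\label{sec:boundary}

\subsection{The test family}
\begin{proof}[Proof of Theorem~\ref{thm:rate}(2)]
All coordinates of $\rho=\rho^\eps$ are at least $\eps$, and those within distance two of $v$ equal $\eps$. Hence $m(\rho)=\eps$, and every $k\sim v$ satisfies
\[
 (L\rho)_k=0,\qquad\ell_k=\ell_v=\log\eps+O(1),\qquad X_k=\lambda\eps\ell_v.
\]
Apply Proposition~\ref{prop:hessian} to the centered potential $\phi=e_v-\eps\one$. On the edges and the loop at $v$,
\[
 \theta_{ij}=\eps,\qquad P_{ij}=\lambda\eps\bigl(\tfrac12\ell_v+1\bigr),\qquad Q_{ij}=O(\eps),\qquad|\nabla_{ij}\phi|=1+O(\eps).
\]
On the other edges, $\nabla_{ij}\phi=0$. On the other loops, $\nabla_{kk}\phi=-\eps$, while $P_{kk}$ and $Q_{kk}$ are bounded because $\rho_k\ell_k$ is bounded. Therefore
\[
 \A_\lambda=(d_v+\lambda)\eps+O(\eps^2),\qquad
 \B_\lambda=\frac\lambda2(d_v+\lambda)\,\eps\log\eps+O(\eps),
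\]
and division gives \eqref{eq:test}.
\end{proof}

\subsection{The local and global criteria}
\begin{proof}[Proof of Theorem~\ref{thm:classification}]
(1) The function $m$ is continuous on $\Pbar$, and condition (a) says exactly that $m(\rho^*)>0$. If it holds, \eqref{eq:main} gives (b) on $U=\{\rho\in\Pbar:m(\rho)>m(\rho^*)/2\}$. If it fails, some vertex $v$ is at distance at least three from $\supp\rho^*$. Since $\rho^\eps\to\rho^*$, \eqref{eq:test} then rules out (b).

(2) If $\diam(G)\le2$, then $m(\rho)=\max_s\rho_s\ge1/N$, and \eqref{eq:main} gives $\kappa_\lambda(G)\ge-\frac\lambda2\log N-C$. If $\dist(u,v)\ge3$ for some $u,v$, then \eqref{eq:test} with $\rho^*=e_u$ gives $\kappa_\lambda(G)=-\infty$.
\end{proof}

\end{document}
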